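\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\begin{document}

\title{Temperature, entropy and area law of Kerr-de Sitter black hole\\ for regular Lorentz violating aethers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A scalar field coupled to a unit timelike aether with strength $\lambda$ is studied on the non-extremal Kerr-de Sitter black hole. The aether is stationary, axisymmetric and regular at the horizons. We classify the aethers for which the zeroth law holds at all small $\lambda$. They are labelled by the temperature $T(\lambda)$, the angular velocity $\Omega(\lambda)$ and one positive function on the horizon, and all such data occur. We construct smooth aethers for which fields of different speeds have different horizons but exactly the unmodified temperature and entropy, without assuming that $\lambda$ is small. We then show that this is impossible on a rotating black hole if the aether is real analytic, as every Einstein-aether test field with superluminal modes is. In that case, for every small $\lambda\neq0$, the absorption of a single particle can lower the Bekenstein-Hawking entropy. Finally, every twist-free aether on a rotating black hole violates both the area law and the zeroth law at all small $\lambda\ne0$.
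\end{abstract}

\section{Introduction}

A black hole has an entropy proportional to its area and radiates at a temperature proportional to its surface gravity \cite{Bek,Haw}. The temperature can be read from the imaginary part of the action of a particle that tunnels through the horizon \cite{SP,PW,ANVZ}. Onika Laxmi, Ibungochouba Singh and Ablu Meitei \cite{source} applied this method on the Kerr-de Sitter (KdS) black hole to the aether coupled scalar field of Ref.~\cite{Gomes}. They found that the temperature, entropy and heat capacity are multiplied by constants, which may be larger or smaller than one. Ref.~\cite{Media} obtained similar results for fermions. In Ref.~\cite{source} a separate vector is built from the metric components of each of three coordinate systems, and its time component diverges at the horizon. The effect of a general regular aether is left open.

A regular timelike aether gives fields of different speeds different horizons. Dubovsky and Sibiryakov \cite{DS} showed in the ghost condensate that these horizons have different temperatures, and built a perpetuum mobile from the difference. Eling, Foster, Jacobson and Wall \cite{EFJW} gave a classical process that lowers the entropy of a static black hole. It needs two interacting species with different horizons; see also Refs.~\cite{JW,Benkel}. Ref.~\cite{BKK} found a Lorentz violating photon background with an unchanged temperature, but there the horizon is unchanged too. In flat space, Ref.~\cite{Unruh} found a boost invariant aether that reproduces the Unruh effect. Arata, Liberati and Neri \cite{ALN} derived a first law for each speed from the Killing horizon of its effective metric. With rotation, such a Killing horizon need not exist. This is seen in the disformed Kerr metric \cite{Anson} and in numerical Einstein-aether solutions \cite{Adam}, and Del Porro and Mazza \cite{DPM} have studied the mechanics of the resulting horizons.

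These works leave two questions. Which modified temperatures and entropies can a regular aether produce on a rotating black hole? When is a modification forced? We answer the first completely near the Lorentz invariant theory, within the class obeying the zeroth law (Theorem~\ref{th:class}). To our knowledge, Theorem~\ref{th:univ} gives the first black hole example with distinct horizons and one common temperature. Theorems~\ref{th:an} and~\ref{th:tw} answer the second question for analytic and for twist-free aethers. Their violation of the area law needs only one species, and no assumption that its horizon is Killing or smooth.

Section 2 introduces the effective metric and the tunneling rate. Section 3 gives coordinate independent formulas on KdS and an exact example. Section 4 contains the classification, and Section 5 the aethers that leave the temperature unchanged. Sections 6 and 7 treat analytic and twist-free aethers. Section 8 collects the conclusions.

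\section{Lorentz violation theory and the effective metric}

The signature is $(-+++)$. Dots, norms and the index lowering $\flat$ refer to the spacetime metric $g$. The aether $u$ is smooth and future directed, with $u\cdot u=-1$. The field equation of Ref.~\cite{source} is
\begin{equation}
\nabla_\mu\big[(g^{\mu\nu}+\lambda u^\mu u^\nu)\nabla_\nu\psi\big]=m^2\psi ,\qquad \lambda<1 .
\end{equation}
Put $c=(1-\lambda)^{-1/2}$ and $\sigma=c^2-1$. The inverse of $g^{\mu\nu}+\lambda u^\mu u^\nu$ is
\begin{equation}
G_{\mu\nu}=g_{\mu\nu}-\sigma u_\mu u_\nu ,
\end{equation}
and $\sqrt{-G}=c\sqrt{-g}$. So $\psi$ is a Klein-Gordon field of the metric $G$, with limiting speed $c$ relative to the aether, and its particles follow geodesics of $G$. We label a species by $\lambda$, $\sigma$ or $c$ as convenient.

Let $g$ and $u$ be invariant under a stationary Killing vector $\xi$ and an axial Killing vector $\eta$. For a constant $\Omega$ write
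\begin{equation}
\chi=\xi+\Omega\eta,\qquad f=-\chi\cdot\chi,\qquad E=-u\cdot\chi,\qquad F=-G(\chi,\chi)=f+\sigma E^2 .
\end{equation}
By a \emph{Killing horizon} of the species we mean a connected invariant hypersurface with spherical sections on which $\chi$ is future directed, null and normal for $G$. Its surface gravity $\kappa$ is defined by
\begin{equation}\label{K}
F=0,\qquad dF=2\kappa\,G(\chi,\cdot)=2\kappa\,(\chi^\flat+\sigma E u^\flat).
\end{equation}
We say that the \emph{zeroth law} holds for the species if such a horizon exists and $\kappa$ is a positive constant.

In that case the $G$-gradient of $F$ equals $2\kappa(\chi-FZ)$ for a smooth vector $Z$. Since $\chi(F)=0$, we have $G(Z,\chi)=-1$, and hence $G^{-1}(dF,dF)=4\kappa^2F+O(F^2)$. Consider an action $I=\alpha\ln F+I_0$, where $I_0$ is smooth, $\xi(I_0)=-\omega$ and $\eta(I_0)=j$. The terms of order $1/F$ in the Hamilton-Jacobi equation $G^{-1}(dI,dI)+m^2=0$ give
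\[
\kappa\alpha^2=\alpha(\omega-j\Omega).
\]
The ingoing wave has $\alpha=0$ and the outgoing wave has $\alpha=(\omega-j\Omega)/\kappa$. The usual continuation of $\ln F$ through $F=0$ gives ${\rm Im}\,I=\pi\alpha$. Therefore
\begin{equation}\label{rate}
\Gamma\sim\exp\Big[-\frac{\omega-j\Omega}{T}\Big],\qquad T=\frac{\kappa}{2\pi}.
\end{equation}
No coordinates enter this standard semiclassical argument. Everything below is an exact statement about $\kappa$, $\Omega$ and the geodesics of $G$.

\section{Kerr-de Sitter solution and regular aether}

Let $\ell=\Lambda/3>0$. The KdS metric is
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Xi}d\phi\Big)^2+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{R^2}{\Xi}d\phi\Big)^2,
\end{equation}
where
\begin{gather*}
R^2=r^2+a^2,\qquad \rho^2=r^2+a^2\cos^2\theta,\qquad \Xi=1+\ell a^2,\\
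\Delta=R^2(1-\ell r^2)-2Mr,\qquad \Delta_\theta=1+\ell a^2\cos^2\theta .
\end{gather*}
The event horizon $r_h$ and the cosmological horizon $r_+>r_h$ are simple roots of $\Delta$. We work on a shell that extends a little beyond both \emph{future} horizons. From now on, an aether is smooth there and invariant under
\[
\xi=\partial_t+\ell a\,\partial_\phi,\qquad \eta=\partial_\phi .
\]
With $y=a^2\sin^2\theta/\Delta_\theta\in[0,a^2]$ and $P=R^4-y\Delta>0$, the metric gives
\begin{equation}\label{f}
f=h-g_{\eta\eta}(\Omega-\varpi)^2,\qquad \chi\cdot\eta=g_{\eta\eta}(\Omega-\varpi),\qquad h=\frac{\rho^2\Delta}{P},\qquad \varpi=\frac{2Mar}{P}.
\end{equation}
For $i=h,+$ the horizons of $g$ have $\Omega_i=2Mar_i/R_i^4$ and $\kappa_i=|\Delta'(r_i)|/2R_i^2$. On each of them $dh=2\kappa_i\chi_i^\flat$, where $\chi_i=\xi+\Omega_i\eta$. Evaluating $r\Delta'-\Delta$ at $r_h$ gives
\begin{equation}\label{p1}
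0<\frac{\Delta'(r_h)}{r_h}=1-\frac{a^2}{r_h^2}-\ell(3r_h^2+a^2)<1 .
\end{equation}
Thus $r_h>|a|$. Since $r/R^4$ decreases for $r>|a|$, we have $\Omega_+\ne\Omega_h$ when $a\ne0$.

The first law of the Kerr-Newman-(anti-)de Sitter family \cite{CCK} is an algebraic identity, valid for either sign of $\Lambda$ and of $Q^2$. It states that if $\Delta$ is replaced by $\Delta+\Xi^2Q^2$ with $Q$ fixed, then at the event horizon
\begin{equation}\label{first}
d\MM=\frac{\Delta'}{4\pi R^2}\,d\Big(\frac{\pi R^2}{\Xi}\Big)+\frac{a(1-\ell r^2)}{R^2}\,dJ,\qquad \MM=\frac{M}{\Xi^2},\quad J=\frac{aM}{\Xi^2}.
\end{equation}
For $Q=0$ this is $d\MM=T_h\,dS_{BH}+\Omega_h\,dJ$, with $T_h=\kappa_h/2\pi$ and $S_{BH}=\pi R_h^2/\Xi$. As in Ref.~\cite{source}, the aether does not deform $g$, and an absorbed particle changes $(\MM,J)$ by $(\omega,j)$.

Define
\[
e=-u\cdot(\xi+\varpi\eta),\qquad L=u\cdot\eta,\qquad \Sigma=-\frac{h}{e^2-hL^2/g_{\eta\eta}} .
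\]
We have $e>0$ for $r_h\le r\le r_+$. Both $L$ and $g_{\eta\eta}$ are smooth multiples of $\sin^2\theta$. So $\Sigma$ is smooth, with $\partial_r\Sigma<0$, in a thin \emph{collar} around $r=r_h$.

The Gram determinant of $\xi,\eta$ in the metric $G$ is
\[
-g_{\eta\eta}\big[h+\sigma(e^2-hL^2/g_{\eta\eta})\big].
\]
It vanishes on a Killing horizon, where also $G(\chi,\eta)=0$. Hence a Killing horizon in the collar satisfies
\begin{equation}\label{Om}
\Sigma=\sigma,\qquad \Omega=\varpi-\frac{\sigma eL}{g_{\eta\eta}-\sigma L^2}.
\end{equation}

On the axis, $f=h=\Delta/R^2$, $E=e$ and $(u^r)^2=e^2-h$. Where a Killing horizon meets the axis we therefore have $h=-\sigma e^2$ and $(u^r)^2=c^2e^2$. Contracting Eq.~\eqref{K} with $u$ gives $u^r(h+\sigma e^2)'=-2\kappa c^2e$, where a prime is $d/dr$ along the axis. Thus
\begin{equation}\label{pole}
\kappa=\frac{2he'-eh'}{2u^r}.
\end{equation}
In the collar $u^r=-ce$, and the temperature at the pole is
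\begin{equation}\label{T}
T=\frac{1}{4\pi c}\,\frac{d}{dr}\Big[\frac{\Delta}{r^2+a^2}+\sigma e^2\Big]\quad\text{at the root of the bracket.}
\end{equation}
Eqs.~\eqref{Om} and \eqref{T} hold for every regular aether that has a Killing horizon in the collar.

As an example, let $\mathcal K=R^2\partial_t+a\Xi\,\partial_\phi$ and take
\begin{equation}\label{ex}
u=\frac1\rho\Big[\frac{\sqrt{A^2+\Delta}}{\Delta}\,\mathcal K-A\,\partial_r\Big],\qquad A=A(r),\quad A(r_h)>0>A(r_+).
\end{equation}
In ingoing coordinates this reads $\rho u=\mathcal K/B-A\partial_r$, with $B=A+\sqrt{A^2+\Delta}$. So $u$ is regular at $r_h$, and outgoing coordinates show the same at $r_+$. In ingoing coordinates,
\[
\rho^2G^{-1}(dr,\cdot)=(1-\lambda A/B)\,\mathcal K+(\Delta+\lambda A^2)\,\partial_r .
\]
At the root $r_\lambda$ of $\Delta+\lambda A^2$ near $r_h$ we have $B=A(1+1/c)$ and $1-\lambda A/B=1/c$. Hence $r=r_\lambda$ is a Killing horizon generated by $\mathcal K$, with
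\begin{equation}
T=\frac{c\,(\Delta+\lambda A^2)'}{4\pi R^2}\bigg|_{r_\lambda},\qquad \Omega=\frac{a(1-\ell r_\lambda^2)}{r_\lambda^2+a^2}.
\end{equation}
Suppose $A=A_0\Xi$ near $r_h$, with $A_0$ a fixed length. Then Eq.~\eqref{first} with $Q^2=\lambda A_0^2$ gives $d\MM=T\,dS+\Omega\,dJ$ for the exact modified entropy
\begin{equation}
S=\sqrt{1-\lambda}\;\frac{\pi(r_\lambda^2+a^2)}{\Xi}.
\end{equation}
The horizon moves and its angular velocity changes, so this entropy is not a multiple of $S_{BH}$.

\section{Aether with prescribed temperature and entropy}

Suppose that the zeroth law holds in the collar for all small $\sigma$. By Eqs.~\eqref{Om} and \eqref{T}, the horizons are the level sets of $\Sigma$. The functions $\kappa(\sigma)$ and $\Omega(\sigma)$ are smooth, with $\kappa(0)=\kappa_h$ and $\Omega(0)=\Omega_h$. In this section $\chi$, $f$, $E$ and $\kappa$ are evaluated at each point with $\sigma=\Sigma$, so that $f+\Sigma E^2=0$ identically.

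Regard $F$ as a function of the point and of $\sigma$. On a horizon,
\[
\partial_\sigma F=E^2-2\,\frac{d\Omega}{d\sigma}\,G(\chi,\eta)=E^2 .
\]
Differentiating the identity $F(x,\Sigma(x))=0$ and using Eq.~\eqref{K}, we get
\begin{equation}\label{star}
E^2d\Sigma=-2\kappa\,(\chi^\flat+\Sigma Eu^\flat).
\end{equation}
The covector in parentheses has squared norm $-\Sigma(1+\Sigma)E^2$. Therefore
\begin{equation}\label{eik}
f\,|d\Sigma|^2=4\kappa^2\,\Sigma^2(1+\Sigma).
\end{equation}

This eikonal equation degenerates at $r=r_h$. To remove the degeneracy, write the horizons as
\[
r=r_h-\sigma X(\sigma,\theta),\qquad X>0,
\]
and put $D=\Delta/(r-r_h)$ and $\nu=(\Omega(\sigma)-\varpi)/\sigma$. The function $\nu$ is smooth in $(\sigma,\theta,X)$, because $\varpi=\Omega_h$ at $r_h$. Eq.~\eqref{f} and the inverse metric give
\begin{equation}\label{E2}
E^2=\frac{XD\rho^2}{P}+\sigma g_{\eta\eta}\nu^2,\qquad
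|d\Sigma|^2=-\frac{\sigma\,(XD-\sigma\Delta_\theta X_\theta^2)}{\rho^2(X+\sigma X_\sigma)^2}.
\end{equation}
Since $X+\sigma X_\sigma>0$, Eq.~\eqref{eik} becomes
\begin{equation}\label{X}
X_\sigma=\frac1\sigma\left[\left(\frac{E^2\,(XD-\sigma\Delta_\theta X_\theta^2)}{4\kappa(\sigma)^2(1+\sigma)\rho^2}\right)^{1/2}-X\right].
\end{equation}
At $\sigma=0$ the square root equals $X\Delta'(r_h)/(2\kappa_hR_h^2)=X$, for all values of $\theta$, $X$ and $X_\theta$. So the right side is smooth through $\sigma=0$.

Reading $X_\theta^2$ as the squared gradient on the round sphere, Eq.~\eqref{X} is a first order evolution equation on a compact manifold. By the method of characteristics it has a unique smooth solution for small $|\sigma|$, for any smooth positive $X(0,\cdot)$. Axisymmetric data give an axisymmetric solution, by uniqueness. By Eq.~\eqref{E2}, giving $X(0,\cdot)$ is the same as giving $e_0=e|_{r_h}$. Eq.~\eqref{star} then determines the aether:
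\begin{equation}\label{u}
u^\flat=-\frac{1}{\Sigma E}\Big(\chi^\flat+\frac{E^2}{2\kappa}\,d\Sigma\Big).
\end{equation}

Conversely, take any smooth $\kappa(\sigma)$ and $\Omega(\sigma)$ with the right values at $\sigma=0$, and any $e_0>0$. Solve Eq.~\eqref{X}, and define $\Sigma$, $E>0$ and $u$ by the formulas above. At $r=r_h$ we have $E^2d\Sigma=-df=-2\kappa_h\chi_h^\flat$. The parenthesis in Eq.~\eqref{u} therefore vanishes there, and $u$ is smooth.

From $f=-\Sigma E^2$ we get $u\cdot\chi=-E$, and Eq.~\eqref{eik} gives $u\cdot u=-1$. Eq.~\eqref{star} says that $G(\chi,\cdot)$ is conormal to each level set of $\Sigma$. As $\chi$ and $\eta$ are tangent to it, $G(\chi,\chi)=G(\chi,\eta)=0$ there. Reversing the differentiation that led to Eq.~\eqref{star} gives Eq.~\eqref{K} with surface gravity $\kappa(\sigma)$. Future timelike vectors form a convex cone, so $u$ extends to the whole shell by a partition of unity. We have proved the following.

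\begin{theorem}\label{th:class}
Identify aethers that agree near $r=r_h$. The aethers that obey the zeroth law in the collar for all small $\lambda$ correspond one to one to triples $(\kappa,\Omega,e_0)$. Here $\kappa(\sigma)$ and $\Omega(\sigma)$ are arbitrary smooth germs with $\kappa(0)=\kappa_h$ and $\Omega(0)=\Omega_h$, and $e_0$ is an arbitrary smooth positive axisymmetric function on the horizon sphere. The aether is given by Eqs.~\eqref{X} and \eqref{u}.
\end{theorem}

Now let $S(\MM,J;\lambda)$ be any smooth function that equals $S_{BH}$ at $\lambda=0$, and define $T$ and $\Omega$ by $T\,dS=d\MM-\Omega\,dJ$. The construction is uniform on compact families of non-extremal black holes. Integrating the exponent of Eq.~\eqref{rate} along the emission gives the next statement.

\begin{corollary}\label{cor:S}
On such a family there are regular aethers for which $\Gamma\sim e^{\Delta S}$ for all small $\lambda$. Thus every smooth deformation of the Bekenstein-Hawking entropy is produced by some regular aether.
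\end{corollary}

\section{Universal aether}

The choice $\kappa\equiv\kappa_h$, $\Omega\equiv\Omega_h$ can be realized without a smallness condition on $\lambda$. In this section $\chi=\chi_h$ and $\kappa=\kappa_h$. Since $df=2\kappa\chi^\flat$ at $r=r_h$, the vector
\begin{equation}\label{Z}
Z=\frac1f\Big(\chi-\frac{\nabla f}{2\kappa}\Big)
\end{equation}
is smooth near the horizon, and $Z\cdot\chi=-1$. We look for an invariant function $\Phi$ such that
\begin{equation}\label{k}
k=Z+\kappa^{-1}\nabla\Phi\quad\text{is null.}
\end{equation}
This is a version of the Graham-Lee equation for a geodesic defining function \cite{GL}.

Prescribe $\Phi$ on the horizon. There, adding $s\,df$ to $d\Phi$ adds $2s\chi$ to $k$ and $-4s$ to $k\cdot k$. So Eq.~\eqref{k} fixes the transverse derivative uniquely. The problem is non-characteristic, because $k(f)=-2\kappa\ne0$. It therefore has a unique smooth solution near the horizon, and this solution is invariant.

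With $b=\exp\Phi$, define
\begin{equation}\label{univ}
u=\Big(b-\frac{f}{4b}\Big)k+\frac{\chi}{2b},\qquad z=\frac{f}{4b^2}.
\end{equation}
From $k\cdot k=0$ and $k\cdot\chi=-1$ we find $u\cdot u=-1$ and $E=b(1+z)$. Substituting $\nabla\Phi=\kappa(k-Z)$ and $\nabla f=2\kappa(\chi-fZ)$ in $E=b+f/4b$ gives
\[
\nabla E=\kappa(u-EZ).
\]
For any speed $c>0$,
\begin{equation}\label{Fz}
F=b^2\big[c^2(1+z)^2-(1-z)^2\big],
\end{equation}
which vanishes at $z=z_c=(1-c)/(1+c)\in(-1,1)$. On this surface $\sigma E^2=-f$, so
\[
dF=df+2\kappa\sigma E\,(u^\flat-EZ^\flat)=df+2\kappa fZ^\flat+2\kappa\sigma Eu^\flat=2\kappa(\chi^\flat+\sigma Eu^\flat).
\]
This is Eq.~\eqref{K}, with the same $\kappa$ and $\Omega$ for every $c$.

We must check that all these surfaces lie where $\Phi$ is defined. Choose a neighbourhood of the horizon on which $\partial_rz>0$. Subtracting a constant $C$ from $\Phi$ preserves Eq.~\eqref{k} and multiplies $z$ by $\exp(2C)$. For large $C$ the neighbourhood contains the whole range $|z|\le2$. The same construction works at $r_+$, with $\chi_+$ and $\kappa_+$.

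It remains to join the two pieces without creating further horizons. For $z=\exp(-2\beta)>0$, Eq.~\eqref{univ} reads
\[
u=\cosh\beta\;\frac{\chi}{\sqrt f}-\sinh\beta\;n,\qquad n=\frac{\chi}{\sqrt f}-\sqrt f\,k,
\]
where $n$ is a unit spacelike vector orthogonal to $\chi$. The horizon of a speed $c<1$ is at $\tanh\beta=c$.

Fix $c_0=\tanh\beta_0\in(0,1)$, and replace $\beta$ by a smooth nondecreasing function $\mu(\beta)$. We take $\mu=\beta$ for $\beta\ge\beta_0/2$ and $\mu=0$ for $\beta\le0$. Then $u=\chi/\sqrt f$ for $1\le z\le2$. Across this layer, move the angular velocity of $u$ from $\Omega_h$ to $\varpi$ by a convex combination and normalize. By Eq.~\eqref{f} the vector stays timelike. Do the same near $r_+$, and put $u=(\xi+\varpi\eta)/\sqrt h$ in between.

Let $c\ge c_0$. At every point strictly between the two horizons of this speed, some combination of $\xi$ and $\eta$ is $G$-timelike. In the unmodified region this follows from Eq.~\eqref{Fz}. In the cutoff region it follows from $F=f(c^2\cosh^2\mu-\sinh^2\mu)>0$. In the remaining region $u$ is itself such a combination. Adding a small radial vector shows that timelike curves can move in either radial direction throughout. Each of the two null horizons can be crossed only away from this region. They are therefore the event and cosmological horizons of the species.

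\begin{theorem}\label{th:univ}
For every non-extremal KdS black hole and every $c_0>0$, there are smooth aethers with the following property. For all speeds $c\ge c_0$, the event and cosmological horizons of the species are Killing horizons with the unmodified values $(\kappa_h,\Omega_h)$ and $(\kappa_+,\Omega_+)$. Different speeds have disjoint horizons.
\end{theorem}

For these aethers $\Gamma\sim e^{\Delta S_{BH}}$, and the temperature, entropy and heat capacity do not depend on $\lambda$. Every particle that crosses its own event horizon has $\omega-j\Omega_h\ge0$, because $\chi_h$ is future null there.

As $c\to\infty$ the horizons tend to $z=-1$, where $E=0$ and $u=\nabla E/\kappa$. This surface is orthogonal to the aether, so it traps signals of every speed. It is a rotating universal horizon in the sense of Ref.~\cite{BS}.

\section{Analytic aether}

Choose $\delta>0$ so that $e>0$ for $r_h-\delta\le r\le r_++\delta$. Choose $c_*>1$ so that $r=r_h-\delta$ is $G$-spacelike for all $c\le c_*$. For these speeds, let $\mathcal E_c$ be the chronological past of $\{r>r_+\}$ in the metric $G$. The \emph{event horizon} $\HH_c$ is its boundary. It is an invariant achronal set, which need not be smooth. Since $\mathcal E_c\subset\{r>r_h-\delta\}$, it meets every radial segment $r_h-\delta\le r\le r_+$.

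Following Christodoulou \cite{Chr}, we ask which charges can cross $\HH_c$. Let $x\in\HH_c$ be off the axis, and let $\chi=\xi+\Omega\eta$. No combination of $\xi$ and $\eta$ is $G$-timelike at $x$, because its orbit would be a timelike curve in an achronal set.

If $\chi$ is $G$-spacelike at $x$, there is a future timelike vector $V$ with $G(V,\chi)>0$. The geodesic with this tangent lies in $\mathcal E_c$ before $x$ and outside its closure after $x$. It carries $\omega-j\Omega=-mG(V,\chi)<0$.

Otherwise $\chi$ is $G$-null, so $E\ne0$. The inequality $G(\chi+s\eta,\chi+s\eta)\ge0$ for all $s$ then forces $G(\chi,\eta)=\chi\cdot\eta+\sigma EL=0$. Eliminating $\sigma$ gives the following.

\begin{lemma}\label{lem}
Either a massive particle crosses $\HH_c$ at $x$ from outside with $\omega-j\Omega<0$, or at $x$
\begin{equation}\label{W}
\sigma=-\frac{f}{E^2}\qquad\text{and}\qquad W:=E\,(\chi\cdot\eta)-fL=0 .
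\end{equation}
\end{lemma}

For small $\lambda$ such a particle also enters the black hole of $g$. We show this with the red-shift vector field of Dafermos and Rodnianski \cite{DR}. Put $Y=[1+N(r-r_h)]u$. At $r=r_h$,
\[
V\cdot\nabla_VY=V\cdot\nabla_Vu+N\,V^r\,(V\cdot u).
\]
For future causal $V$ the last term is nonnegative, and it vanishes only when $V\propto\chi_h$. In that direction $\chi_h\cdot\nabla_{\chi_h}u=\kappa_he>0$. So for large $N$ the whole expression is positive on causal vectors. By compactness this persists for $G$, on a layer $|r-r_h|\le\delta'$ and for small $\lambda$.

Along a unit timelike geodesic in the layer, $\mathcal Q=-G(V,Y)$ therefore obeys $\dot{\mathcal Q}\le-\gamma\mathcal Q^2$ with $\gamma>0$. It also has a positive lower bound. Hence $V$ stays bounded and the geodesic leaves the layer in finite proper time.

On $r_h+\delta'\le r\le r_++\delta$ there is an invariant future timelike field with positive radial component, and it stays $G$-timelike for small $\lambda$. So this region lies in $\mathcal E_c$. Also $r=r_h-\delta'$ is $G$-spacelike for small $\lambda$, so $\HH_c$ lies in the layer. A particle that has crossed $\HH_c$ must therefore leave through $r=r_h-\delta'$.

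Now let $u$ be real analytic on the shell, let $a\neq0$ and take $\Omega=\Omega_h$. On the equator, Eq.~\eqref{f} shows that $f>0$ just outside $r_h$. It also shows that $f<0$ at $r_+$, because $\Omega_+\ne\Omega_h$. So $f$ vanishes at some intermediate radius. There $\chi$ is null, so $E\ne0$, and $(\chi\cdot\eta)^2=g_{\eta\eta}h>0$. Hence $W\ne0$ at that radius.

Thus $W$ is a nonzero analytic function on the compact equatorial segment, and it has finitely many zeros. By Eq.~\eqref{W}, each zero accounts for at most one speed. For every other speed, Lemma~\ref{lem} gives a particle with $T_h\,\delta S_{BH}=\omega-j\Omega_h<0$.

The temperature is treated in the same way on the axis. By Eq.~\eqref{pole}, a Killing horizon with $\kappa=\kappa_h$ meets the axis at a zero of the analytic function
\[
U=eh'-2he'+2\kappa_hu^r .
\]
This zero fixes $\sigma=-h/e^2$. At $r_+$ we have $h=0$, $h'=-2\kappa_+$ and $u^r=e$, so $U=2e(\kappa_h-\kappa_+)$. If $\kappa_h\neq\kappa_+$, then $U$ has finitely many zeros on the segment.

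\begin{theorem}\label{th:an}
Let the aether be real analytic on the shell.
\begin{enumerate}
\item[(a)] If $\kappa_h\ne\kappa_+$, at most finitely many speeds have a Killing horizon of temperature $T_h$ in the region $r_h-\delta\le r\le r_++\delta$.
\item[(b)] If $a\ne0$, then for all but finitely many $c\le c_*$ there is a particle of speed $c$ that crosses $\HH_c$ with $\omega-j\Omega_h<0$. In particular, for every sufficiently small $\lambda\ne0$, a single particle released outside its horizon can fall into the black hole and lower $S_{BH}$.
\end{enumerate}
\end{theorem}

Analyticity follows from the usual dynamics. An Einstein-aether test field \cite{JM} is a critical point, among unit vector fields, of the action with Lagrangian
\[
-c_1\nabla_\mu u_\nu\nabla^\mu u^\nu-c_2(\nabla_\mu u^\mu)^2-c_3\nabla_\mu u_\nu\nabla^\nu u^\mu+c_4\,|\nabla_uu|^2 .
\]
Write $c_{14}=c_1+c_4\ne0$. The squared mode speeds are $s_1^2=c_1/c_{14}$ and $s_0^2=(c_1+c_2+c_3)/c_{14}$. We assume that both exceed one, as the Cherenkov bounds favour \cite{EMS}.

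The field equation is a second order system with analytic coefficients for the three independent components of $u$. Let $k$ be a covector, with part $k_\perp$ orthogonal to $u$. On variations $v\perp u$, the principal symbol is
\[
v\mapsto\big[c_1|k_\perp|^2-c_{14}(u\cdot k)^2\big]v+(c_2+c_3)(k_\perp\cdot v)\,k_\perp .
\]
Its determinant is a nonzero multiple of $[G_{s_1}^{-1}(k,k)]^2\,G_{s_0}^{-1}(k,k)$, where $G_s$ is the effective metric of speed $s$.

At a point $x$ with $r_h\le r\le r_+$, take the Killing vector $\chi=\xi+\varpi(x)\eta$. For $s>1$ it has $G_s(\chi,\chi)=-h-(s^2-1)e^2<0$ at $x$. Since $u$ is invariant under $\chi$, the system reduces near $x$ to three variables, whose covectors satisfy $k(\chi)=0$. For such nonzero covectors $G_s^{-1}(k,k)>0$, so the reduced system is elliptic. Smooth solutions of analytic nonlinear elliptic systems are analytic \cite{Morrey}. After shrinking the shell we obtain the following.

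\begin{corollary}\label{cor:EA}
Theorem~\ref{th:an} applies to every smooth stationary axisymmetric Einstein-aether test field on KdS with $s_0,s_1>1$ that is regular at both future horizons.
\end{corollary}

\section{Twist-free aether}

In khronometric theory \cite{BS} the aether satisfies $u^\flat\wedge du^\flat=0$. We assume only this, smoothness and $a\ne0$.

Contracting with $\xi$ and $\eta$ gives $(u\cdot\xi)\,dL=L\,d(u\cdot\xi)$. The two functions do not vanish together, because $e>0$, so their ratio is constant. Since $L=0$ on the axis, $L=0$ everywhere, as in Ref.~\cite{BaSo}. Put
\[
w=\frac{2Ma}{\varpi}=q-yp,\qquad q=\frac{R^4}{r},\qquad p=\frac{\Delta}{r}.
\]
Let $q_n$ and $p_n$ be the Taylor coefficients of $q$ and $p$ at $r_h$. Then
\[
x:=w-w(r_h)=\alpha_1(r-r_h)+\alpha_2(r-r_h)^2+\dots,\qquad \alpha_n=q_n-p_ny .
\]
By Eq.~\eqref{p1}, $0<p_1<1$ and $q_1=R_h^2(3r_h^2-a^2)/r_h^2>a^2$. So the zero $y_0=q_1/p_1$ of $\alpha_1$ satisfies $y_0>a^2$. In particular $\alpha_1>0$ on the sphere, and $(x,\theta)$ are coordinates near $r_h$.

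For $\Omega=\Omega_h$ we now have $W=e\,g_{\eta\eta}(\Omega_h-\varpi)$. On the equator near $r_h$ this vanishes only at $r_h$, where Eq.~\eqref{W} requires $\sigma=0$. By Lemma~\ref{lem} and the red-shift argument, the area law fails for all small $\lambda\ne0$.

Suppose next that the zeroth law holds in the collar along a sequence $\sigma_n\to0$, with $\sigma_n\neq0$. By Eq.~\eqref{Om}, both $\Sigma=-h/e^2$ and $\varpi$ are constant on each horizon. The horizons are therefore surfaces $x=x_n$, with $x_n\to0$ and $x_n\ne0$. Expand
\[
\Sigma=b_1(\theta)x+b_2(\theta)x^2+O(x^3),\qquad b_1\neq0 .
\]
Since $\Sigma(x_n,\theta)=\sigma_n$ for all $n$, first $b_1$ and then $b_2$ must be constant.

Here $F=e^2(\sigma-\Sigma)-g_{\eta\eta}(\Omega-\varpi)^2$, so $dF=-e^2d\Sigma$ on the horizon. Eqs.~\eqref{star} and \eqref{eik} therefore hold on it, with $f=h$, and
\begin{equation}\label{kn}
4\sigma_n^2(1+\sigma_n)\,\kappa^2=\big[b_1+2b_2x_n+O(x_n^2)\big]^2\,h\,|dw|^2 .
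\end{equation}

To evaluate the last factor, use $h=\rho^2p/w$ and $\Delta_\theta y_\theta^2=4\Pi$, where $\Pi(y)=y(a^2-y)(1+\ell y)$. This gives
\[
w\,h\,|dw|^2=p^2\big(r\,w_r^2+4p\,\Pi\big)=r_hp_1^2\,x^2\big[1+x\,\Theta(y)+O(x^2)\big],
\]
with
\begin{equation}
\Theta(y)=\frac{1/r_h+2p_2/p_1}{\alpha_1}+\frac{2\alpha_2}{\alpha_1^2}+\frac{4p_1\Pi(y)}{r_h\,\alpha_1^3}.
\end{equation}
Since $y_0>a^2$, we have $\Pi(y_0)\ne0$. So the rational function $\Theta$ has a triple pole at $y_0$, and it is not constant on $[0,a^2]$.

By Eq.~\eqref{kn}, $\kappa^2$ on the $n$-th horizon is a positive constant times $1+x_n\Theta(y)+O(x_n^2)$, uniformly in $\theta$. For large $n$ this depends on latitude, which is a contradiction.

\begin{theorem}\label{th:tw}
For every smooth twist-free aether on a rotating non-extremal KdS black hole there is a $\lambda_0>0$ such that, for $0<|\lambda|<\lambda_0$, the following hold. The species has no Killing horizon of constant surface gravity in the collar, and the absorption of one of its particles can lower $S_{BH}$.
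\end{theorem}

\section{Discussion and Conclusion}

For a regular aether, the effect of Lorentz violation on the thermodynamics of the KdS black hole is independent of coordinates. It depends on the class to which the aether belongs.

Case (i): If the aether is only required to be smooth, Theorem~\ref{th:class} lists all those that keep the zeroth law at small $\lambda$. Every smooth modified entropy occurs. The rescalings $S=\gamma(\lambda)S_{BH}$ with $\gamma(0)=1$, of the kind found in Ref.~\cite{source}, are one special family.

Case (ii): If the aether is the one of Theorem~\ref{th:univ}, nothing is modified for any speed $c\ge c_0$. The temperature difference that drives the device of Ref.~\cite{DS} is therefore not a consequence of nested horizons alone. These aethers do not exclude the two-species process of Ref.~\cite{EFJW}, which uses the region between two horizons.

Case (iii): If the aether is analytic and the black hole rotates, then at small $\lambda\ne0$ the event horizon of the species is not generated by $\chi_h$. The combination $\omega-j\Omega_h$ no longer governs emission, so the modified entropy cannot be a function of the area alone. One species is enough to break the area law. This covers Einstein-aether test fields with superluminal modes. Case (ii) shows that analyticity cannot be weakened to smoothness.

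Case (iv): If the aether is twist-free and the black hole rotates, the zeroth law and the area law both fail at small $\lambda\ne0$, whatever equation the aether obeys.

We have treated a stationary axisymmetric timelike aether on a fixed metric, and have identified the temperature by the tunneling method. Spacelike and null aethers, and the back reaction of the aether on the metric, are not covered. Corollary~\ref{cor:EA} constrains every regular Einstein-aether solution of the stated kind, but does not assert that one exists.

\begin{thebibliography}{99}
\bibitem{Bek} J. D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973).
\bibitem{Haw} S. W. Hawking, Commun. Math. Phys. {\bf 43}, 199 (1975).
\bibitem{SP} K. Srinivasan and T. Padmanabhan, Phys. Rev. D {\bf 60}, 024007 (1999).
\bibitem{PW} M. K. Parikh and F. Wilczek, Phys. Rev. Lett. {\bf 85}, 5042 (2000).
\bibitem{ANVZ} M. Angheben, M. Nadalini, L. Vanzo and S. Zerbini, JHEP {\bf 05}, 014 (2005).
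\bibitem{source} Y. Onika Laxmi, T. Ibungochouba Singh and I. Ablu Meitei, Modified entropy of Kerr-de Sitter black hole in Lorentz symmetry violation theory, arXiv:2112.14545.
\bibitem{Gomes} M. Gomes, J. R. Nascimento, A. Yu. Petrov and A. J. da Silva, Phys. Rev. D {\bf 81}, 045018 (2010).
\bibitem{Media} N. Media, Y. Onika Laxmi and T. Ibungochouba Singh, Fermions tunneling of Kerr-Newman-de Sitter black hole in Lorentz violation theory, arXiv:2209.07083.
\bibitem{DS} S. L. Dubovsky and S. M. Sibiryakov, Phys. Lett. B {\bf 638}, 509 (2006).
\bibitem{EFJW} C. Eling, B. Z. Foster, T. Jacobson and A. C. Wall, Lorentz violation and perpetual motion, arXiv:hep-th/0702124.
\bibitem{JW} T. Jacobson and A. C. Wall, Black hole thermodynamics and Lorentz symmetry, arXiv:0804.2720.
\bibitem{Benkel} R. Benkel, J. Bhattacharyya, J. Louko, D. Mattingly and T. P. Sotiriou, Dynamical obstruction to perpetual motion from Lorentz-violating black holes, arXiv:1803.01624.
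\bibitem{BKK} G. Betschart, E. Kant and F. R. Klinkhamer, Lorentz violation and black-hole thermodynamics, arXiv:0811.0943.
\bibitem{Unruh} F. Del Porro, M. Herrero-Valea, S. Liberati and M. Schneider, Rescuing the Unruh effect in Lorentz violating gravity, arXiv:2312.03070.
\bibitem{ALN} W. Arata, S. Liberati and G. Neri, A covariant phase space approach to Einstein-\AE ther gravity, arXiv:2603.28851.
\bibitem{Anson} T. Anson, E. Babichev, C. Charmousis and M. Hassaine, Disforming the Kerr metric, arXiv:2006.06461.
\bibitem{Adam} A. Adam, P. Figueras, T. Jacobson and T. Wiseman, Rotating black holes in Einstein-aether theory, arXiv:2108.00005.
\bibitem{DPM} F. Del Porro and J. Mazza, Mechanics of non-Killing horizons, arXiv:2511.02911.
\bibitem{CCK} M. M. Caldarelli, G. Cognola and D. Klemm, Class. Quantum Grav. {\bf 17}, 399 (2000).
\bibitem{GL} C. R. Graham and J. M. Lee, Adv. Math. {\bf 87}, 186 (1991).
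\bibitem{BS} D. Blas and S. Sibiryakov, Ho\v{r}ava gravity vs. thermodynamics: the black hole case, arXiv:1110.2195.
\bibitem{Chr} D. Christodoulou, Phys. Rev. Lett. {\bf 25}, 1596 (1970).
\bibitem{DR} M. Dafermos and I. Rodnianski, Lectures on black holes and linear waves, arXiv:0811.0354.
\bibitem{JM} T. Jacobson and D. Mattingly, Phys. Rev. D {\bf 64}, 024028 (2001); Phys. Rev. D {\bf 70}, 024003 (2004).
\bibitem{EMS} J. W. Elliott, G. D. Moore and H. Stoica, JHEP {\bf 08}, 066 (2005).
\bibitem{Morrey} C. B. Morrey, Amer. J. Math. {\bf 80}, 198 (1958).
\bibitem{BaSo} E. Barausse and T. P. Sotiriou, Slowly rotating black holes in Ho\v{r}ava-Lifshitz gravity, arXiv:1212.1334.
\end{thebibliography}

\end{document}
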